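\documentclass{llncs}
\usepackage{amssymb,amsmath}
\begin{document}
\pagestyle{plain}
\title{Poset Dimension, Chain Length, and Wide Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The \emph{dimension} $\dim(P)$ of a finite poset $P$ is the least $d$ such that $P$ embeds in a product of $d$ chains. Let $C_h$ be the chain with $h$ elements. Then $\dim(P\times C_h)$ is either $\dim(P)$ or $\dim(P)+1$. A question that goes back to Reuter (1989), and was posed again by Bergman (2026), asks whether this number is the same for all $h\ge 2$.

In this paper, we show that it is not, and that the increase can happen at any prescribed length. For every $h\geq 1$ and every sufficiently large $d$, there is a poset $Q$ with $\dim(Q)=\dim(Q\times C_h)=d$ and $\dim(Q\times C_{h+1})=d+1$. The lower bound uses the random colorings of support sets with which Adiga, Chandran and Mathew bounded the cubicity of degenerate graphs.

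We also show that, in every fixed dimension $d\ge 58$, the increase can happen arbitrarily late. For a product with $t$ chains, lengthening the chains can raise the dimension by $t/8-O(1)$, which is tight up to a constant factor. Finally, we answer a second question of Bergman by constructing a poset $Q$ with $\dim(Q\times C_2\times C_2)=\dim(Q\times C_2)=\dim(Q)+1$.
\end{abstract}

\section{Introduction}
The \emph{dimension} of a poset $P$, introduced by Dushnik and Miller \cite{DM}, is the least number of linear orders whose intersection is $P$. It is denoted by $\dim(P)$. The \emph{product} $P\times Q$ of two posets is ordered by $(p,q)\le(p',q')$ if and only if $p\le p'$ and $q\le q'$. Its dimension lies between $\max\{\dim(P),\dim(Q)\}$ and $\dim(P)+\dim(Q)$.

The simplest products are those with a chain. Write $C_h$ for the chain $0<1<\cdots<h-1$. For every $h\ge 1$,
\begin{equation}\label{basic}
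\dim(P)\le\dim(P\times C_h)\le\dim(P\times C_{h+1})\le\dim(P)+1 .
\end{equation}
All these dimensions are therefore determined by $\dim(P)$ and the number
\[
\tau(P)=\sup\{h\ge 1~|~\dim(P\times C_h)=\dim(P)\},
\]
which we call the \emph{threshold} of $P$. A Boolean lattice has threshold $1$. For $d\ge 3$, the \emph{standard example} $S_d$, formed by the subsets of size $1$ and $d-1$ of a $d$-element set, has threshold $\infty$ \cite[Corollary 2.2]{Bergman}.

Is $\dim(P\times C_h)=\dim(P\times C_2)$ for every $P$ and every $h\ge2$? In other words, are $1$ and $\infty$ the only thresholds? This is Question 3.4 of Bergman \cite{Bergman}, who refers for it to Conjecture 1 of Reuter \cite{Reuter}.

\subsection{Previous Results on the Dimension of Products}
Baker proved that dimension is additive on products of posets that have both a least and a greatest element (see \cite[Theorem 3.1]{Bergman}). Trotter \cite{Trotter} showed that $\dim(S_d\times S_d)=2d-2$. Kelly and Trotter \cite{KT} conjectured that $\dim(P\times Q)\ge\dim(P)+\dim(Q)-2$ always holds. This was recently disproved by Dong and Wang \cite{DW}, who showed that the loss can be linear in the dimensions of the factors.

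Losses of dimension have been explained by the covering property of Reuter \cite{Reuter}, developed further in \cite{FMW,DW}, and by a related criterion of Bergman \cite[Theorem 2.1]{Bergman}. Bergman's criterion asks that comparable elements of $P$ agree in suitable coordinates, and it then accommodates chains of every length. This independence of the length is what led him to the question above. We know of no earlier poset with a threshold other than $1$ or $\infty$.

\subsection{An Equivalent Definition for Dimension}
We shall work with real-valued maps in place of linear orders. The following lemma is standard (see \cite[Definition 1.1]{Bergman}).

\begin{lemma}\label{maps}
A finite poset $P$ has $\dim(P)\le d$ if and only if there are order-preserving maps $F_1,\ldots,F_d:P\to\mathbb{R}$ such that, whenever $x\not\le y$, we have $F_s(x)>F_s(y)$ for some $s$.
\end{lemma}

We call such a family of maps a \emph{realizer}, and we say that $F_s$ \emph{reverses} the pair $(x,y)$ if $F_s(x)>F_s(y)$.

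\subsection{Our Results}
\textbf{Main Result: }Every positive integer is a threshold. More precisely, for every $h\ge1$ and every sufficiently large $d$, there is a finite poset $Q$ with
\[
\dim(Q)=\dim(Q\times C_h)=d\quad\mbox{and}\quad\dim(Q\times C_{h+1})=d+1 .
\]
The case $h=2$ answers the question of Reuter and Bergman in the negative. See Theorem \ref{main}.

The proof compares $P\times C_h^t$ with $P\times C_{h+1}^t$, where $t$ is large and $P$ is built from a graph. It starts from the method of Adiga, Chandran and Mathew \cite{ACM} for the cubicity of degenerate graphs. They attach a small \emph{support set} to each non-edge, and use logarithmically many random colorings to give a distinguished member of every support set a color of its own. Their support sets are small because of degeneracy. Ours consist of coordinates of a realizer, and they are small because the $t$ chains tie down all but a few of the coordinates. The other borrowed ingredients are credited where they are used.

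\textbf{Consequence 1: }A finite threshold is not bounded by any function of the dimension. For every $d\ge58$, there are posets of dimension $d$ with arbitrarily large finite thresholds. Moreover, replacing $t$ chains by longer ones can increase the dimension of a product by $t/8-O(1)$, while it can never increase it by more than $t$. See Section \ref{FixedSection} for details.

\textbf{Consequence 2: }Bergman \cite[Question 3.5]{Bergman} asked whether the equality $\dim(Q\times C_2)=\dim(Q)+1$ forces $\dim(Q\times C_2\times C_2)=\dim(Q)+2$. We show that it does not. See Section \ref{BooleanSection} for details.

\section{Preliminaries}
We write $[n]=\{1,\ldots,n\}$, and $\log$ is the natural logarithm. Posets and graphs are finite and nonempty, and graphs are simple. The length of a walk $u_0u_1\cdots u_m$ is $m$, its \emph{ends} are $u_0$ and $u_m$, and its \emph{internal vertices} are $u_1,\ldots,u_{m-1}$. Vertices may repeat, and the two ends may coincide. We write $G\to K$ if there is a homomorphism from $G$ to $K$, that is, a map of the vertices that takes edges to edges.

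\subsubsection{Adjacency posets:}
The \emph{adjacency poset} $P_G$ of a graph $G$, defined by Felsner and Trotter \cite{FT}, has two elements $a_u$ and $b_u$ for each $u\in V(G)$. Its strict relations are $a_u<b_v$ for all adjacent $u$ and $v$. In particular, $a_u$ and $b_u$ are incomparable.

\subsubsection{Wide colorings:}
A coloring of $V(G)$ is \emph{$h$-wide} if no walk of odd length at most $2h-1$ has ends of the same color \cite{GJS,ST}. Thus $1$-wide means proper. We use three immediate facts. A graph with an $h$-wide coloring has no odd cycle of length at most $2h-1$. Conversely, if there is no such cycle, then giving all vertices distinct colors is $h$-wide. Finally, if $G\to K$, then an $h$-wide coloring of $K$ pulls back to one of $G$.

\subsubsection{Box graphs:}
We call $G$ a \emph{box graph} if it is the intersection graph of closed axis-parallel boxes in $\mathbb{R}^3$ that have nonempty interiors and none of which contains another.

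The next lemma lets us pass from many chains to one.

\begin{lemma}\label{exchange}
Let $h<h'$, and suppose that $\dim(P\times C_h^t)\le d<\dim(P\times C_{h'}^t)$. Then there is a poset $Q$ with $\dim(Q)=\dim(Q\times C_h)=d$ and $\dim(Q\times C_{h'})=d+1$.
\end{lemma}
\begin{proof}
Let $d_i=\dim(P\times C_{h'}^i\times C_h^{t-i})$ for $0\le i\le t$. Choose $i$ with $d_i\le d<d_{i+1}$, and put $Q=P\times C_{h'}^i\times C_h^{t-i-1}$. By (\ref{basic}),
\[
\dim(Q)\le\dim(Q\times C_h)\le d<\dim(Q\times C_{h'})\le\dim(Q)+1,
\]
which gives all the required equalities.
\qed
\end{proof}

\section{Realizers and Coloring}
We first turn a wide coloring into a realizer, using one coordinate for each color. For $h=1$ this is essentially the bound of Esperet and Joret \cite{EJ} for adjacency posets. For larger $h$, each color coordinate changes by at most $1$ along a comparable pair, and this allows a chain to be added to it. Unit interval coordinates are added in a similar way in \cite{CIMR}.

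\begin{lemma}\label{upper}
If a box graph $G$ has an $h$-wide coloring with at most $t$ colors, then $\dim(P_G\times C_h^t)\le t+6$.
\end{lemma}
\begin{proof}
Let $\phi:V(G)\to[t]$ be the coloring. For $s\in[t]$ and $x\in P_G$, let $\delta_s(x)$ be the distance from $x$ to the set $\{a_u~|~\phi(u)=s\}$ in the comparability graph of $P_G$. Put
\[
f_s(x)=\max\{0,\;h-\lfloor\delta_s(x)/2\rfloor\},
\]
with $f_s(x)=0$ if $\delta_s(x)=\infty$. If $a_u<b_v$, then either both distances are infinite, or $\delta_s(a_u)$ is even and $\delta_s(b_v)=\delta_s(a_u)\pm1$. Hence
\begin{equation}\label{unit}
f_s(x)\le f_s(y)\le f_s(x)+1\qquad\mbox{whenever }x\le y.
\end{equation}
A path from $a_v$ to $b_u$ gives a walk of the same odd length from $v$ to $u$ in $G$. So $\phi(u)=s$ implies $\delta_s(b_u)\ge 2h+1$, and therefore
\begin{equation}\label{gap}
f_s(a_u)=h\quad\mbox{and}\quad f_s(b_u)=0\qquad\mbox{whenever }\phi(u)=s.
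\end{equation}

Let $\prod_{i=1}^3[l_i(u),r_i(u)]$ be the box of $u$, and let $\lambda=1+1/h$. For $s\in[t]$ and $i\in[3]$, define maps on $P_G\times C_h^t$ by
\begin{gather*}
F_s(x,q)=f_s(x)+\lambda q_s,\\
g_i(a_u,q)=l_i(u),\qquad g_i(b_u,q)=r_i(u),\\
g'_i(a_u,q)=-r_i(u),\qquad g'_i(b_u,q)=-l_i(u).
\end{gather*}
These $t+6$ maps preserve order, by (\ref{unit}) and because the boxes of adjacent vertices meet. Suppose that $(x,q)\not\le(y,q')$.

If $x\le y$, then $q_s>q'_s$ for some $s$. By (\ref{unit}), $F_s(x,q)-F_s(y,q')\ge\lambda-1>0$. If $x\not\le y$, then we are in one of the following cases.
\begin{itemize}
\item $(x,y)=(a_u,b_u)$. For $s=\phi(u)$, (\ref{gap}) gives
\[F_s(x,q)-F_s(y,q')\ge h-\lambda(h-1)=1/h>0.\]
\item $(x,y)=(a_u,b_v)$, where $u$ and $v$ are distinct and non-adjacent. Their boxes are disjoint, so $l_i(u)>r_i(v)$ or $l_i(v)>r_i(u)$ for some $i$. Then $g_i$ or $g'_i$ reverses the pair.
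\item $(x,y)=(a_u,a_v)$ or $(b_u,b_v)$, where $u\ne v$. If no $g_i$ or $g'_i$ reversed the pair, then one of the two boxes would contain the other.
\item $(x,y)=(b_u,a_v)$. The sum $g_1+g'_1$ is positive at $(x,q)$ and negative at $(y,q')$, so $g_1$ or $g'_1$ reverses the pair.
\end{itemize}
The statement now follows from Lemma \ref{maps}.
\qed
\end{proof}

The next lemma is an approximate converse. A realizer with only a few more than $t$ coordinates yields a coloring that is wide, apart from a few exceptional colors at each vertex.

\begin{lemma}\label{exceptions}
Let $h\ge2$, $t\ge1$ and $\eta\ge0$ be integers, and let $G$ be a graph with $\dim(P_G\times C_h^t)\le t+\eta$. Then there are a coloring $\phi:V(G)\to[t+\eta]$ and sets $T(u)\subseteq[t+\eta]$, for $u\in V(G)$, such that
\begin{enumerate}
\item[(i)] $|T(u)|\le2\eta$ for every $u$, and
\item[(ii)] every walk of odd length at most $2h-1$ whose ends both have color $s$ has an internal vertex $w$ with $s\in T(w)$.
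\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_1,\ldots,F_{t+\eta}$ be a realizer. Write $\bot$ and $\top$ for the least and greatest elements of $C_h^t$. For $j\in[t]$ and $\ell\in[h-1]$, let $\alpha_{j,\ell}\in C_h^t$ have $\ell$ in position $j$ and $0$ elsewhere. Let $\beta_{j,\ell}$ have $\ell-1$ in position $j$ and $h-1$ elsewhere. Put $\alpha_{j,0}=\bot$. For $\ell,\ell'\in[h-1]$ and $j\neq j'$, we have
\[
\alpha_{j,\ell}\not\le\beta_{j,\ell},\qquad
\alpha_{j,\ell-1}\le\beta_{j,\ell},\qquad
\alpha_{j,\ell}\le\beta_{j',\ell'} .
\]

We say that $s$ \emph{serves $j$ at} $x\in P_G$ if $F_s(x,\alpha_{j,\ell})>F_s(x,\beta_{j,\ell})$ for some $\ell\in[h-1]$. At each $x$, every $j$ is served by some $s$. No $s$ serves two different indices $j$ and $j'$ at $x$, since that would give
\[
F_s(x,\alpha_{j,\ell})>F_s(x,\beta_{j,\ell})\ge F_s(x,\alpha_{j',\ell'})>F_s(x,\beta_{j',\ell'})\ge F_s(x,\alpha_{j,\ell}).
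\]
Hence at most $\eta$ indices $j$ are served more than once at $x$. Call $s$ \emph{rigid at $x$} if it is the only coordinate that serves some $j$ at $x$. At least $t-\eta$ coordinates are rigid at $x$. Let $T(u)$ be the set of coordinates that are not rigid at $b_u$. Then (i) holds.

Suppose that $x<y$ in $P_G$ and that $s$ is the only coordinate serving $j$ at $y$. We claim that $s$ also serves $j$ at $x$, and that
\begin{equation}\label{rigid}
F_s(x,\alpha_{j,\ell})>F_s(y,\beta_{j,\ell})\qquad\mbox{for every }\ell\in[h-1].
\end{equation}
Indeed, fix $\ell$. As $(x,\alpha_{j,\ell})\not\le(y,\beta_{j,\ell})$, some $s'$ satisfies
\[
F_{s'}(y,\alpha_{j,\ell})\ge F_{s'}(x,\alpha_{j,\ell})>F_{s'}(y,\beta_{j,\ell})\ge F_{s'}(x,\beta_{j,\ell}).
\]
This $s'$ serves $j$ at both $x$ and $y$. So $s'=s$, which proves the claim.

Since $(a_u,\bot)\not\le(b_u,\top)$, we may choose $\phi(u)$ to be an index $s$ with $F_s(a_u,\bot)>F_s(b_u,\top)$. Assume that a walk $u_0u_1\cdots u_{2r+1}$, where $0\le r\le h-1$, violates (ii) for the color $s$. Write $u=u_0$ and $v=u_{2r+1}$. Reversing the walk if necessary, we may assume that $F_s(a_u,\bot)\ge F_s(a_v,\bot)$. Hence
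\begin{equation}\label{ends}
F_s(a_u,\bot)>F_s(b_v,\top).
\end{equation}

Put $x_i=a_{u_i}$ for even $i$ and $x_i=b_{u_i}$ for odd $i$, so that $x_0<x_1>x_2<\cdots<x_{2r+1}$. By assumption, $s$ is rigid at $x_1,x_3,\ldots,x_{2r-1}$. By the claim, the index that it serves at any one of these elements is also served by it at the two neighboring elements of the sequence. Thus this index is the same at all of them. Call it $j$ (if $r=0$, take any $j$). For $\ell\in[r]$, monotonicity and (\ref{rigid}) give
\[
F_s(x_{2\ell-2},\alpha_{j,\ell-1})\le F_s(x_{2\ell-1},\beta_{j,\ell})<F_s(x_{2\ell},\alpha_{j,\ell}).
\]
Combining these inequalities, we get
\[
F_s(a_u,\bot)=F_s(x_0,\alpha_{j,0})\le F_s(x_{2r},\alpha_{j,r})\le F_s(b_v,\top).
\]
This contradicts (\ref{ends}).
\qed
\end{proof}

\section{Dimension and Chain Length}

\subsection{A Lower Bound by Random Colorings}
We now remove the exceptional colors by the argument of \cite[Theorem 1]{ACM}, applied to the set of coordinates. For positive integers $t$ and $\eta$, put
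\[
\rho(t,\eta)=(2\eta+1)\left\lceil e(2\eta+1)\log(t+\eta)\right\rceil .
\]
What matters is that $\rho(t,\eta)$ grows only logarithmically with $t$.

\begin{theorem}\label{partition}
Let $h\ge2$ and $t,\eta\ge1$. If $\dim(P_G\times C_h^t)\le t+\eta$, then $V(G)$ can be partitioned into at most $\rho(t,\eta)$ classes, each of which induces a graph that has an $h$-wide coloring with at most $t+\eta$ colors.
\end{theorem}
\begin{proof}
Take $\phi$ and $T$ from Lemma \ref{exceptions}, and write $D=t+\eta$ and $k=2\eta$. The \emph{support set} of $u$ is $S(u)=T(u)\cup\{\phi(u)\}$. Given a map $\kappa:[D]\to[k+1]$, we say that $S(u)$ is \emph{favorably colored} by $\kappa$ if $\kappa(s)\ne\kappa(\phi(u))$ for every $s\in S(u)\setminus\{\phi(u)\}$.

Choose $m=\lceil e(k+1)\log D\rceil$ maps $\kappa_1,\ldots,\kappa_m$ independently and uniformly at random. Each of them colors a given support set favorably with probability at least $(k/(k+1))^k>1/e$. There are at most $D^{k+1}$ distinct pairs $(\phi(u),S(u))$, because $S(u)$ can be listed, with repetitions, as a sequence of length $k+1$ that starts with $\phi(u)$. So the probability that some support set is favorably colored by none of the maps is at most
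\[
D^{k+1}(1-1/e)^m<D^{k+1}e^{-m/e}\le1 .
\]
Fix maps for which this does not happen.

For each vertex $u$, choose an $i$ such that $\kappa_i$ colors $S(u)$ favorably, and place $u$ in the class indexed by $(i,\kappa_i(\phi(u)))$. There are at most $m(k+1)=\rho(t,\eta)$ classes. If $u$ and $w$ lie in the same class, then
\begin{equation}\label{isolated}
\phi(u)\in T(w)\quad\Longrightarrow\quad\phi(u)=\phi(w).
\end{equation}

We show that $\phi$ is $h$-wide on the graph induced by each class. If not, take a shortest odd walk inside a class whose ends have the same color $s$. Its length is at most $2h-1$. By Lemma \ref{exceptions}, it has an internal vertex $w$ with $s\in T(w)$, and $\phi(w)=s$ by (\ref{isolated}). Cutting the walk at $w$ gives two shorter walks with ends of color $s$. One of them is odd, which is a contradiction.
\qed
\end{proof}

\subsection{Construction of Box Graphs}
To use Lemma \ref{upper} together with Theorem \ref{partition}, we need box graphs with prescribed coloring properties. The construction below is that of Tutte \cite{Descartes}, in the representation by boxes found by Davies \cite{Davies}. Our only change is to omit some edges, so that the graph maps to a given graph $K$. For graphs of large girth in place of box graphs, a statement of this kind was proved by Ne\v{s}et\v{r}il and Zhu \cite{NZ}.

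We use van der Waerden's theorem \cite{vdW}: for all $n$ and $L$ there is an $N$ such that every coloring of $[N]$ with $n$ colors contains a monochromatic arithmetic progression with $L$ terms.

\begin{lemma}\label{cover}
For every graph $K$ and every $n\ge1$, there is a triangle-free box graph $G$ such that $G\to K$ and, for every graph $\Omega$ with at most $n$ vertices, $G\to\Omega$ implies $K\to\Omega$.
\end{lemma}
\begin{proof}
A \emph{model} of a graph gives each vertex $u$ a rational \emph{position} $p_u$, a \emph{size} $\sigma_u>0$, and a closed bounded interval $I_u$ of positive length. The positions must be distinct, and distinct vertices $u,v$ must be adjacent exactly when
\[
|p_u-p_v|\le\min\{\sigma_u,\sigma_v\}\quad\mbox{and}\quad I_u\cap I_v\ne\emptyset .
\]
A graph with a model is the intersection graph of the boxes
\[
[p_u-\sigma_u,p_u]\times[p_u,p_u+\sigma_u]\times I_u .
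\]
If the box of $u$ contained that of $v$, the first two coordinates would give $p_v\le p_u\le p_v$. So a graph with a model is a box graph.

By induction on $|V(K)|$, we construct a triangle-free graph $G$ with a model, and a homomorphism $\pi$ from $G$ to $K$, with the following property.
\begin{itemize}
\item[$(*)$] For every map $c:V(G)\to[n]$, there are vertices $z_i\in\pi^{-1}(i)$, for $i\in V(K)$, such that for each edge $ij$ of $K$ some edge of $G$ has ends colored $c(z_i)$ and $c(z_j)$.
\end{itemize}
This suffices: if $c$ is a homomorphism from $G$ to $\Omega$, then $i\mapsto c(z_i)$ is a homomorphism from $K$ to $\Omega$.

If $K$ has one vertex, take $G=K$. Otherwise, fix $i\in V(K)$ and let $G'$ and $\pi$ be given for $K-i$. By increasing all sizes slightly, we may assume that $|p_u-p_v|\ne\min\{\sigma_u,\sigma_v\}$ for all $u,v$. Then sufficiently small changes of the positions do not change the graph. After scaling positions and sizes and translating, we may also assume that all positions lie in $[L]$ for some $L\geq 2$. Take $N$ from van der Waerden's theorem for $n$ and $L$.

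The graph $G$ has an independent set $X=\{x_1,\ldots,x_N\}$ of new vertices, which $\pi$ maps to $i$. For each progression $\{\mu+\nu\ell~|~\ell\in[L]\}\subseteq[N]$ with $\nu\ge1$, it has a separate copy of $G'$, on which $\pi$ is defined as before. In this copy, the vertex $u$ is joined to $x_{\mu+\nu p_u}$ if $\pi(u)$ is adjacent to $i$ in $K$. There are no further edges. Clearly $\pi$ is a homomorphism. Each vertex of $X$ has at most one neighbor in each copy, so $G$ is triangle-free.

To verify $(*)$, take a progression whose vertices in $X$ all have the same color, and let $z_i$ be one of them. Choose the other vertices $z_j$ by applying $(*)$ to the corresponding copy of $G'$. If $j$ is adjacent to $i$, then $z_j$ has a neighbor in this progression, and that neighbor has color $c(z_i)$.

It remains to give a model of $G$. In each copy, give $u$ the position $\mu+\nu p_u$ and the size $\nu\sigma_u$. Move the intervals of the copy, by an increasing affine map, into a subinterval of $[0,1]$, using disjoint subintervals for different copies. Choose $0<\varepsilon<1/4$ smaller than all these sizes, and so small that changing each position by at most $3\varepsilon$ does not affect adjacency within any copy. Give $x_\ell$ the position $\ell$, the size $\varepsilon$ and the interval $[0,1]$.

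Finally, increase the position of each vertex $u$ of each copy by a rational amount, using different amounts for different vertices. The amount is taken from $(0,\varepsilon)$ if $\pi(u)$ is adjacent to $i$, and from $(2\varepsilon,3\varepsilon)$ otherwise. All positions are now distinct, and the adjacencies are exactly those of $G$.
\qed
\end{proof}

\begin{theorem}\label{transfer}
Let $h\ge2$ and $t,\eta\ge1$. Let $K$ be a graph such that, in every partition of $V(K)$ into at most $\rho(t,\eta)$ classes, some class contains an odd cycle of length at most $2h-1$. Then there is a triangle-free box graph $G$ with $G\to K$ and $\dim(P_G\times C_h^t)>t+\eta$.
\end{theorem}
\begin{proof}
Take $G$ from Lemma \ref{cover} with $n=\rho(t,\eta)\,2^{h(t+\eta)}$. Suppose that $\dim(P_G\times C_h^t)\le t+\eta$, and take the classes and the $h$-wide colorings of Theorem \ref{partition}. We encode them by a homomorphism, in the same way as in the universal graphs for wide colorings \cite{GJS,ST}.

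For $0\le i\le h-1$, let $Z_i(u)$ be the set of colors of the vertices that can be reached from $u$ by a walk of length exactly $i$ inside the class of $u$. If $u$ and $v$ are adjacent and lie in the same class, then
\begin{equation}\label{labels}
Z_i(u)\subseteq Z_{i+1}(v)\quad(0\le i\le h-2),\qquad Z_{h-1}(u)\cap Z_{h-1}(v)=\emptyset .
\end{equation}
The \emph{label} of $u$ consists of its class and the sets $Z_0(u),\ldots,Z_{h-1}(u)$. Let $\Omega$ have as vertices the labels that occur, and join two labels if they appear at the ends of an edge of $G$. Then $\Omega$ has at most $n$ vertices, it inherits the partition into classes, and (\ref{labels}) holds for adjacent labels of the same class.

Suppose that a class of $\Omega$ contains a closed walk of odd length at most $2h-1$, possibly a loop. By traversing an edge repeatedly, we get a closed walk $y_0y_1\cdots y_{2h-1}$ in that class, with $y_{2h-1}=y_0$. Applying the inclusions in (\ref{labels}) from both ends shows that the nonempty set $Z_0(y_0)$ is contained in $Z_{h-1}(y_{h-1})\cap Z_{h-1}(y_h)$. This contradicts (\ref{labels}).

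Thus $\Omega$ is a simple graph, and none of its classes contains such a walk. Since $G\to\Omega$, we have $K\to\Omega$. The preimages in $K$ of the classes of $\Omega$ form a partition that contradicts the assumption on $K$.
\qed
\end{proof}

\subsection{Posets with a Prescribed Threshold}
The graph $K$ that we need comes from the hypergraphs of large girth of Erd\H{o}s and Hajnal \cite{EH}. We include the deletion argument for completeness.

\begin{lemma}\label{random}
Let $h\ge1$, $k=2h+1$ and $\gamma=1/(4k^2)$. For every sufficiently large $t$, there is a graph $K$ with at most $t$ vertices and no cycle of length less than $k$, such that in every partition of $V(K)$ into at most $t^{\gamma}$ classes, some class contains a cycle of length $k$.
\end{lemma}
\begin{proof}
Choose $M=\lceil t^{1+1/(2k)}\rceil$ sequences from $[t]^k$ independently and uniformly at random. The probability that some subset of $[t]$ of size at least $t^{1-\gamma}/2$ contains none of the sequences is at most
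\[
2^t\exp\left(-M(t^{-\gamma}/2)^k\right)\le 2^t\exp\left(-2^{-k}t^{1+1/(4k)}\right)=o(1).
\]

Form the bipartite incidence multigraph between the $M$ sequences and the points of $[t]$, with one edge for each entry. A repeated entry counts as a cycle of length $2$. A cycle of length $2\ell$ is specified by $\ell$ sequences and two positions in each, and it requires $\ell$ disjoint pairs of entries to coincide. So the expected number of cycles of length at most $2k$ is at most $\sum_{\ell=1}^{k}(Mk^2/t)^\ell=O(\sqrt t)$.

For large $t$, we may therefore fix the sequences so that every set of at least $t^{1-\gamma}/2$ points contains one of them, and there are at most $t/2$ such cycles. Delete one point from each of these cycles, together with all sequences that contain a deleted point. Let $K$ be the graph on the remaining points in which the $k$ entries of each remaining sequence, which are distinct, are joined in a cycle. Since $|V(K)|\ge t/2$, every partition into at most $t^\gamma$ classes has a class that contains one of these cycles.

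Suppose that $K$ has a cycle of length less than $k$. Its edges cannot all come from one sequence. Splitting it into maximal runs of edges from the same sequence gives a closed walk without backtracking, of length less than $2k$, in the remaining incidence graph. Such a walk contains a cycle, which is impossible.
\qed
\end{proof}

\begin{theorem}\label{main}
For every $h\ge1$ there is a $d_0$ such that, for every $d\ge d_0$, some finite poset $Q$ satisfies
\[
\dim(Q)=\dim(Q\times C_h)=d\quad\mbox{and}\quad\dim(Q\times C_{h+1})=d+1 .
\]
In particular, $\tau(Q)=h$.
\end{theorem}
\begin{proof}
Let $t=d-6$, and take $K$ and $\gamma$ from Lemma \ref{random}. Since $\rho(t,6)=O(\log t)$, we have $\rho(t,6)\le t^\gamma$ when $d$ is large. Thus Theorem \ref{transfer} applies to $K$, with $\eta=6$ and with $h+1$ in place of $h$. It gives a box graph $G$ such that $G\to K$ and
\[
\dim(P_G\times C_{h+1}^t)>d .
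\]
On the other hand, $K$ has at most $t$ vertices and no odd cycle of length at most $2h-1$. So $K$, and hence $G$, has an $h$-wide coloring with at most $t$ colors. By Lemma \ref{upper},
\[
\dim(P_G\times C_h^t)\le d .
\]
The theorem now follows from Lemma \ref{exchange}.
\qed
\end{proof}

\subsubsection{Tightness of Theorem \ref{main}:}
By (\ref{basic}), the sequence $\dim(Q\times C_h)$, for $h=1,2,\ldots$, is either constant or increases exactly once, by exactly one. Standard examples give a constant sequence, and Theorem \ref{main} places the increase at any desired position. So every position allowed by (\ref{basic}) occurs. In \cite{Bergman2}, posets $P$ and $P'$ are regarded as equivalent if $\dim(P\times Q)=\dim(P'\times Q)$ for all $Q$. Theorem \ref{main} shows that no two finite chains of different lengths are equivalent.

\section{Thresholds in a Fixed Dimension}\label{FixedSection}
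The number $d_0$ in Theorem \ref{main} depends on $h$. If we ask only for a finite threshold that is at least $h$, then this dependence can be removed. The following theorem is due to Ky Fan \cite{Fan} (see also \cite{ST}).

\begin{theorem}\label{kyfan}
Let $A_1,\ldots,A_m$ be closed sets that cover the $k$-dimensional sphere, none of which contains a pair of antipodal points. Then there are a point $z$ and indices $i_1<\cdots<i_{k+1}$ such that $(-1)^jz\in A_{i_j}$ for every $j$.
\end{theorem}

The next lemma describes a finite Borsuk graph. Both of its properties are known from the work of Simonyi and Tardos \cite{ST}, and we repeat the short proof.

\begin{lemma}\label{borsuk}
For all $h\ge1$ and $t\ge3$, there is a graph $K$ that has an $h$-wide coloring with $t$ colors, and such that in every proper coloring of $K$ the neighbors of some vertex receive at least $(t-1)/2$ colors.
\end{lemma}
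\begin{proof}
Let $S$ be the $(t-2)$-dimensional sphere of unit vectors in $\mathbb{R}^t$ whose coordinates sum to zero, and let $\varepsilon=1/(2ht)$. Let $V(K)$ be a finite subset of $S$ such that every point of $S$ is within distance $\varepsilon/2$ of it. Join $x$ and $y$ if $\|x+y\|\le\varepsilon$. This creates no loops.

Color each vertex by the index of a largest coordinate. That coordinate is at least $1/(2t)$, because the positive coordinates sum to at least $1/2$. So $\|x+y\|\ge1/t$ whenever $x$ and $y$ have the same color. The ends of a walk $x_0\cdots x_\ell$ of odd length $\ell\le2h-1$ satisfy
\[
\|x_0+x_\ell\|=\Big\|\sum_{i=0}^{\ell-1}(-1)^i(x_i+x_{i+1})\Big\|\le\ell\varepsilon<1/t .
\]
Hence the coloring is $h$-wide.

Now take any proper coloring. Let $A_i$ be the set of points of $S$ at distance at most $\varepsilon/2$ from a vertex of color $i$. These sets satisfy the assumptions of Theorem \ref{kyfan}, so some point $z$ lies in at least $(t-1)/2$ of them. A vertex within distance $\varepsilon/2$ of $-z$ has neighbors of all the corresponding colors.
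\qed
\end{proof}

\begin{lemma}\label{local}
Let $G$ be a graph and let $h'\ge\max\{2,|V(G)|\}$. Suppose that $\dim(P_G\times C_{h'}^t)\le t+\eta$, where $\eta\geq 0$. Then $G$ has a proper coloring with at most $t+\eta$ colors in which the neighbors of each vertex receive at most $4\eta+1$ colors.
\end{lemma}
\begin{proof}
Take $\phi$ and $T$ from Lemma \ref{exceptions}, applied with $h'$. Statement (ii) of that lemma now holds for odd walks of every length. Indeed, in a shortest counterexample no vertex occurs twice at positions of the same parity, so its length is at most $2|V(G)|-1\le 2h'-1$.

An \emph{$s$-walk} is a walk $u_0u_1\cdots u_m$, with $m\ge0$, such that $\phi(u_0)=s$ and $s\notin T(u_i)$ for all $i\ge1$. Let $E(u)$ be the set of all $s$ for which some $s$-walk of even length ends at $u$. It contains $\phi(u)$. If $u$ and $v$ are adjacent, then $E(u)\cap E(v)=\emptyset$, since two even $s$-walks joined by the edge $uv$ would violate (ii). Hence $\psi(u)=\min E(u)$ defines a proper coloring.

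Fix a vertex $u$, and let $Y$ be the set of colors outside $T(u)$ that $\psi$ uses on the neighbors of $u$. Suppose that $Y\ne\emptyset$, and let $w$ be a neighbor of $u$ with $\psi(w)=\max Y$. For any other $s\in Y$, an even $s$-walk ends at a neighbor of $u$. If $s\notin T(w)$, we could extend this walk through $u$ to $w$. That would give $s\in E(w)$, although $s<\min E(w)$. So $Y\setminus\{\psi(w)\}\subseteq T(w)$. Thus the neighbors of $u$ receive at most $|T(u)|+|Y|\le4\eta+1$ colors.
\qed
\end{proof}

\begin{theorem}\label{linear}
For all $h\ge1$ and $t\ge3$, there are a poset $P$ of height two and an integer $h'>h$ such that
\[
\dim(P\times C_h^t)\le t+6\quad\mbox{and}\quad\dim(P\times C_{h'}^t)\ge t+\frac{t-3}{8}.
\]
\end{theorem}
\begin{proof}
Take $K$ from Lemma \ref{borsuk}, and take $G$ from Lemma \ref{cover} with $n=2t\cdot4^t$. Let $P=P_G$ and $h'=\max\{h+1,|V(G)|\}$. Since $G\to K$, the first inequality follows from Lemma \ref{upper}.

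Write $\dim(P\times C_{h'}^t)=t+\eta$. We have $\eta\ge0$ because $\dim(C_2^t)=t$, and we may assume that $\eta\le t$. Color $G$ as in Lemma \ref{local}, and label each vertex by its color together with the set of colors of its neighbors. Let $\Omega$ be the graph on the labels that occur, in which two labels are joined if they appear at the ends of an edge of $G$. This is a simple graph with at most $n$ vertices, and $G\to\Omega$. Hence $K\to\Omega$.

Color each vertex of $K$ by the first entry of its image in $\Omega$. This coloring is proper, and the colors of the neighbors of a vertex all belong to the second entry of its image. By Lemma \ref{borsuk}, $4\eta+1\ge(t-1)/2$.
\qed
\end{proof}

\begin{corollary}
For every $d\ge58$ and every $h\ge1$, there is a poset $Q$ with $\dim(Q)=d$ and $h\le\tau(Q)<\infty$.
\end{corollary}
\begin{proof}
For $t=d-6\ge52$, we have $(t-3)/8>6$. Apply Theorem \ref{linear} and then Lemma \ref{exchange}.
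\qed
\end{proof}

\subsubsection{Tightness of Theorem \ref{linear}:}
For every poset $P$ and all $h$ and $h'$,
\[
\dim(P\times C_{h'}^t)\le\dim(P)+t\le\dim(P\times C_h^t)+t .
\]
So the largest possible effect of lengthening $t$ chains is $\Theta(t)$. We have not tried to optimize the constants $1/8$ and $58$.

\section{Products with Boolean Lattices}\label{BooleanSection}
One might expect that, once a factor $C_2$ has raised the dimension, every further factor $C_2$ does so too. We show that this fails, by using a graph that has a proper coloring with few colors but needs many more colors for a $2$-wide coloring.

\begin{theorem}
There is a finite poset $Q$ such that
\[
\dim(Q\times C_2\times C_2)=\dim(Q\times C_2)=\dim(Q)+1 .
\]
\end{theorem}
\begin{proof}
Choose $t$ with $t>2\rho(t,6)$, and let $K$ be the complete graph on $t$ vertices. Every partition of $V(K)$ into at most $\rho(t,6)$ classes has a class that contains a triangle. Let $G$ be the triangle-free box graph given by Theorem \ref{transfer} with $h=2$ and $\eta=6$, and put $d_j=\dim(P_G\times C_2^j)$ for $j\ge0$. Then $d_t\ge t+7$.

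Since $G\to K$, the graph $G$ has a proper coloring with $t$ colors. Lemma \ref{upper} with $h=1$ gives $d_0\le t+6$. Since $G$ is triangle-free, it has a $2$-wide coloring with at most $t'=\max\{t+1,|V(G)|\}$ colors. Lemma \ref{upper} with $h=2$ gives $d_{t'}\le t'+6$.

By (\ref{basic}), every difference $d_{j+1}-d_j$ is $0$ or $1$. As $d_t>d_0$, one of the differences with $j<t$ is $1$. As $d_{t'}-d_t<t'-t$, one of the differences with $j\ge t$ is $0$. So there is a $j$ with $d_{j+1}=d_j+1$ and $d_{j+2}=d_{j+1}$. Take $Q=P_G\times C_2^j$.
\qed
\end{proof}

\end{document}
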